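\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[Ricci pinching, Busemann functions, and the heat kernel]{Ricci pinching on K\"ahler manifolds via Busemann functions and the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Yin's theorem that, in complex dimension at
least two, nonnegative holomorphic bisectional curvature and uniform
Ricci pinching force a complete noncompact K\"ahler manifold to be flat.
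A Busemann function is a subsolution of the operator defined by the
Einstein tensor. This gives a Poincar\'e inequality weighted by the
scalar curvature, and Bochner's formula then gives quadratic decay of
the average scalar curvature. The matrix Harnack estimate of Cao and
Ni, contracted with the same tensor, rules out such decay unless the
scalar curvature vanishes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By the theorem of Bonnet and Myers, a complete manifold is compact once
its Ricci curvature is bounded below by a positive constant. Hamilton
conjectured a scale invariant counterpart in real dimension three: if
the Ricci eigenvalues are nonnegative and uniformly comparable at each
point, then the manifold is flat or compact
\cite[Conjecture~3.39]{CLN}. Results of Lott \cite{Lott},
Deruelle--Schulze--Simon \cite{DSS}, and Lee--Topping \cite{LeeTopping}
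together established this.

For noncompact K\"ahler manifolds with nonnegative bisectional curvature
and pinched Ricci curvature, flatness was proved by Ni, Shi, and Tam
\cite[Theorem~5.4]{NST} under decay assumptions, and by Liu and Ni
\cite[Theorem~1.1]{LiuNi} under Euclidean volume growth. Yin
\cite[Theorem~1.1]{Yin} showed that no such assumption is needed.
The purpose of this paper is to give a short proof of that result.

\begin{theorem}[Yin]\label{thm:main}
Let $n\geq2$, and let $(M,g,J)$ be a complete connected K\"ahler manifold
of complex dimension $n$ whose holomorphic bisectional curvature is
nonnegative. If, for some constant $\kappa>0$, the least and greatest
Ricci eigenvalues satisfy
\begin{equation}\label{eq:pinching}
 \Ric_{\min}\geq\kappa\Ric_{\max}\qquad\text{on }M,
\end{equation}
then $M$ is either compact or flat.
\end{theorem}

Write $S$ for the scalar curvature. The proofs in
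\cite{Yin,Pang,DengJi} all pass through the finiteness of $\int_MS^n$.
Yin obtains it from weighted estimates for canonical sections, with a
weight of finite Monge--Amp\`ere mass (compare \cite{DPS}) constructed
from a Bellman equation, and concludes with the Hodge heat flow. Pang
\cite{Pang} replaces the Bellman equation by an envelope. Deng and Ji
\cite{DengJi} prove more: for $n\geq2$, a complete noncompact K\"ahler
manifold with pinched nonnegative Ricci curvature is Ricci flat, with no
hypothesis on the bisectional curvature. They estimate the powers $S^p$,
$2\leq p\leq n$, inductively, using resolvents of weighted elliptic
operators and the mixed Hodge--Riemann relation. A version for pinched
ends is due to Yin \cite{Yin2}; see the account in
\cite[Section~1]{Pang}.

Our proof involves only the first power of $S$, and it solves no
auxiliary equation other than the scalar heat equation. Let $M$ be
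noncompact. The main step is the inequality
\begin{equation}\label{eq:intro-poincare}
 \int_MS\phi^2\leq Cr^2\int_MS|\nabla\phi|^2
\end{equation}
for functions $\phi$ supported in a ball of radius $r$. It follows from
one integration by parts, because a Busemann function has unit gradient
and is a subsolution of $\Div(G\nabla\,\cdot\,)$, where
$G=\frac12Sg-\Ric$; see Lemma~\ref{lem:poincare}. Pinching and Bochner's
formula bound the last integral by $C\int_M(\Delta\phi)^2$. Hence the
average of $S$ decays quadratically, and the average $w(t)$ of $S$
against the heat kernel satisfies
\begin{equation}\label{eq:intro-upper}
 w(t)\leq C/t.
\end{equation}
Next, Proposition~\ref{prop:monotonicity} shows that $t^\beta w(t)$ is
nondecreasing for some $\beta<1$. Together with \eqref{eq:intro-upper},
this forces $S\equiv0$.

The second step is a pinched version of Ni's monotonicity formula
\cite{Ni04,Ni12}, which corresponds to $\beta=1$. Liu and Ni
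\cite[Section~2]{LiuNi} remarked, without giving details, that their
theorem also follows from quadratic average decay and a
Li--Yau--Hamilton estimate. In their setting the decay comes from
Euclidean volume growth. Deng and Ji \cite[Section~3]{DengJi} already
use the tensor $G$ and the pinched Bochner inequality, and their
resolvent estimate $\int\phi^2S^2\leq C\int S|\nabla\phi|^2$ also
implies quadratic decay. What we add is the direct route through
\eqref{eq:intro-poincare}, and the resulting complete argument. The
computation behind \eqref{eq:intro-poincare} is of the kind commonly
used for Hardy inequalities; compare \cite{Carron}.

In Section~\ref{sec:preliminaries} we state the classical results that
we quote, none of which involves pinching, and record the properties of
$G$. The decay estimate is proved in Section~\ref{sec:decay} and the
monotonicity in Section~\ref{sec:monotonicity}. They are combined in
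Section~\ref{sec:conclusion}.

\section{Geometric and analytic preliminaries}\label{sec:preliminaries}

\subsection{Conventions}
In Sections~\ref{sec:preliminaries}--\ref{sec:monotonicity}, $M$ is
noncompact and satisfies the hypotheses of Theorem~\ref{thm:main}.
In particular $\Ric\geq0$. Traces and inner products are those of the
real metric $g$, so $S=\tr\Ric$ and $\Delta f=\tr\nabla^2f$. Integrals
are taken with respect to Riemannian volume. Fix $o\in M$, and let
$B(r)$ be the open ball of radius $r$ about $o$ and $V(r)$ its volume.
The letter $C$ denotes positive constants that depend only on $n$ and
$\kappa$.

For a symmetric two-tensor $A$, put
\[
 A^J(X,Y)=\tfrac12\bigl(A(X,Y)+A(JX,JY)\bigr).
\]
Then $\tr A^J=\tr A$. Since $g$ is K\"ahler, a smooth function $f$ is
plurisubharmonic (PSH) exactly when $(\nabla^2f)^J\geq0$.

\subsection{Cutoffs, Busemann functions, and the heat kernel}
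Besides the Bishop--Gromov inequality $V(kr)\leq k^{2n}V(r)$ for
$k\geq1$, we quote four results. None of them requires an upper
curvature bound or a lower volume bound.

\smallskip
(a) Since $\Ric\geq0$, the cutoff lemma of Cheeger and Colding
\cite[Theorem~6.33]{CC}, after scaling, gives for every $r>0$ a function
$\chi_r\in C_c^\infty(B(2r))$ with
\begin{equation}\label{eq:cutoffs}
 0\leq\chi_r\leq1,\qquad \chi_r=1\text{ on }B(r),\qquad
 |\nabla\chi_r|\leq\frac Cr,\qquad |\Delta\chi_r|\leq\frac C{r^2}.
\end{equation}

(b) Let $\gamma$ be a unit speed ray from $o$, with Busemann function
\[
 b(x)=\lim_{s\to\infty}\bigl(s-d(x,\gamma(s))\bigr).
\]
Under nonnegative bisectional curvature, $b$ is PSH by a theorem of Wu
\cite{Wu}. Also $b(o)=0$, and $b$ is $1$-Lipschitz and grows at unit
speed along an asymptotic ray from each point. Thus $|\nabla b|=1$
almost everywhere.

\smallskip
(c) Let $H(x,t)>0$ be the heat kernel of $\partial_t-\Delta$ with pole
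$o$. Since $\Ric\geq0$, the estimate of Li and Yau
\cite[Corollary~3.1]{LiYau} and volume comparison give
\begin{equation}\label{eq:gaussian}
 H(x,t)\leq\frac{C}{V(\sqrt t)}\exp\Bigl(-\frac{d(o,x)^2}{5t}\Bigr).
\end{equation}

(d) Cao and Ni \cite[Theorem~1.1]{CaoNi} proved that, on a complete
K\"ahler manifold with nonnegative bisectional curvature, every positive
solution $u$ of $\partial_tu=\Delta u$ for $t>0$ satisfies
\begin{equation}\label{eq:harnack}
 (\nabla^2\log u)^J+\frac1{2t}\,g\geq0.
\end{equation}
We have written their estimate for the real Laplacian. In this
normalization, equality holds for the heat kernel of $\mathbb C^n$.

\subsection{Pinching and the Einstein tensor}
Put $\eps=\min\{\kappa,1\}/(2n)$. As $0\leq S\leq2n\Ric_{\max}$,
condition \eqref{eq:pinching} implies
\begin{equation}\label{eq:trace-pinching}
 \Ric\geq\eps Sg.
\end{equation}
Define
\[
 G=\tfrac12Sg-\Ric,\qquad Lf=\langle G,\nabla^2f\rangle.
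\]
The contracted Bianchi identity says that $\Div G=0$. Therefore
\begin{equation}\label{eq:parts}
 \int_M\psi\,Lf=-\int_MG(\nabla\psi,\nabla f)
\end{equation}
whenever $\psi$ is Lipschitz with compact support and $f$ is smooth near
that support.

\begin{lemma}\label{lem:einstein}
We have
\begin{equation}\label{eq:G-bounds}
 \eps Sg\leq G\leq(\tfrac12-\eps)Sg,\qquad \tr G=(n-1)S.
\end{equation}
If $A$ is a symmetric two-tensor with $A^J\geq0$, then $\tr A\geq0$ and
\begin{equation}\label{eq:contraction}
 0\leq\langle G,A\rangle\leq(\tfrac12-\eps)S\tr A.
\end{equation}
\end{lemma}
\begin{proof}
The Ricci tensor is $J$-invariant, so its eigenvalues are
$\lambda_1,\ldots,\lambda_n$, each taken twice, and
$S/2=\sum_j\lambda_j$. The corresponding eigenvalues of $G$ are
$S/2-\lambda_i=\sum_{j\neq i}\lambda_j$. Since $\lambda_j\geq\eps S$ for
all $j$ and $n\geq2$, we obtain \eqref{eq:G-bounds}. The tensor $G$ is
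also $J$-invariant, so $\langle G,A\rangle=\langle G,A^J\rangle$.
Computing this in an eigenframe of $G$ gives \eqref{eq:contraction}.
\end{proof}

\section{Quadratic decay of the scalar curvature}\label{sec:decay}

We first prove \eqref{eq:intro-poincare}, and then apply it to the
cutoffs \eqref{eq:cutoffs}.

\subsection{A weighted Poincar\'e inequality}

\begin{lemma}\label{lem:poincare}
For $r>0$ and $\phi\in C_c^\infty(B(r))$,
\begin{equation}\label{eq:poincare}
 \int_MS\phi^2\leq\frac{8r^2}{\eps}\int_MS|\nabla\phi|^2.
\end{equation}
\end{lemma}
\begin{proof}
We claim that every Lipschitz function $\psi\geq0$ with compact support
satisfies
\begin{equation}\label{eq:subsolution}
 \int_MG(\nabla\psi,\nabla b)\leq0.
\end{equation}
By a partition of unity, we may assume that $\psi$ is supported in a
holomorphic chart. Mollifying $b$ in that chart gives smooth PSH
functions $b_k$ near the support of $\psi$, with $\nabla b_k\to\nabla b$
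in $L^1$ there. By \eqref{eq:contraction}, $Lb_k\geq0$. So
\eqref{eq:parts} gives \eqref{eq:subsolution} for $b_k$, and the claim
follows in the limit.

On $B(r)$ we have $0\leq b+r\leq2r$. Take $\psi=(b+r)\phi^2$ in
\eqref{eq:subsolution}, and put $I=\int_M\phi^2G(\nabla b,\nabla b)$,
which is finite. The Cauchy--Schwarz inequality for $G\geq0$ gives
\[
 I\leq-2\int_M(b+r)\phi\,G(\nabla\phi,\nabla b)
 \leq4r\,I^{1/2}\Bigl(\int_MG(\nabla\phi,\nabla\phi)\Bigr)^{1/2}.
\]
Using \eqref{eq:G-bounds} and $|\nabla b|=1$, we conclude that
\[
 \eps\int_MS\phi^2\leq I\leq16r^2\int_MG(\nabla\phi,\nabla\phi)
 \leq8r^2\int_MS|\nabla\phi|^2.\qedhere
\]
\end{proof}

\subsection{Averages of the scalar curvature}
For $t>0$, define
\[
 w(t)=\int_MS\,H(\cdot,t).
\]

\begin{proposition}\label{prop:decay}
For all $r,t>0$,
\begin{equation}\label{eq:decay}
 \frac1{V(r)}\int_{B(r)}S\leq\frac C{r^2},\qquad w(t)\leq\frac Ct.
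\end{equation}
\end{proposition}
\begin{proof}
For $\phi\in C_c^\infty(M)$, inequality \eqref{eq:trace-pinching} and
the integrated Bochner formula give
\[
 \eps\int_MS|\nabla\phi|^2\leq\int_M\Ric(\nabla\phi,\nabla\phi)
 =\int_M\bigl((\Delta\phi)^2-|\nabla^2\phi|^2\bigr)
 \leq\int_M(\Delta\phi)^2.
\]
Take $\phi=\chi_r$ and apply Lemma~\ref{lem:poincare} on $B(2r)$. Then
\[
 \int_{B(r)}S\leq\frac{32r^2}{\eps^2}\int_M(\Delta\chi_r)^2
 \leq\frac{CV(2r)}{r^2}\leq\frac{CV(r)}{r^2}.
\]
For the second estimate, divide $M$ into the sets
$(k-1)\sqrt t\leq d(o,\cdot)<k\sqrt t$, where $k=1,2,\ldots$. By
\eqref{eq:gaussian}, the first estimate, and volume comparison,
\[
 w(t)\leq\frac C{V(\sqrt t)}\sum_{k\geq1}e^{-(k-1)^2/5}
 \int_{B(k\sqrt t)}S
 \leq\frac Ct\sum_{k\geq1}k^{2n-2}e^{-(k-1)^2/5}.
\]
The last series converges.
\end{proof}

\section{Monotonicity of the heat average}\label{sec:monotonicity}

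We now contract the estimate \eqref{eq:harnack} with $G$. Half of the
pinching is used to lower the exponent in Ni's monotonicity formula, and
the other half absorbs the error from a cutoff.

\begin{proposition}\label{prop:monotonicity}
Let $\beta=(1-n\eps)/(1-\eps)$. Then $\beta<1$, and $t^\beta w(t)$ is
nondecreasing on $(0,\infty)$.
\end{proposition}
\begin{proof}
We have $\beta<1$ because $n\geq2$. By \eqref{eq:harnack}, the tensor
\[
 A=H\Bigl(\nabla^2\log H+\frac g{2t}\Bigr)
 =\nabla^2H-\frac{dH\otimes dH}H+\frac H{2t}\,g
\]
satisfies $A^J\geq0$. Put $a=(1-\eps)/2$. Lemma~\ref{lem:einstein} gives
$\langle G,A\rangle\leq aS\tr A$. Since $\tr G=(n-1)S$ and
$\Delta H=\partial_tH$, this reads
\[
 LH-\frac{G(\nabla H,\nabla H)}H+\frac{n-1}{2t}SH
 \leq aS\Bigl(\partial_tH-\frac{|\nabla H|^2}H+\frac ntH\Bigr).
\]
Now $na-(n-1)/2=a\beta$, and $aSg-G\geq\frac\eps2Sg$ by
\eqref{eq:G-bounds}. Hence
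\begin{equation}\label{eq:pointwise}
 aS\Bigl(\partial_tH+\frac\beta tH\Bigr)
 \geq LH+\frac\eps2S\frac{|\nabla H|^2}H.
\end{equation}

Put $w_r(t)=\int_M\chi_r^2SH$, which is smooth in $t$. By
\eqref{eq:parts}, the bounds $0\leq G\leq\frac12Sg$, and Young's
inequality,
\begin{align*}
 \int_M\chi_r^2\,LH
 &\geq-\int_MS\chi_r|\nabla\chi_r||\nabla H|\\
 &\geq-\frac\eps2\int_M\chi_r^2S\frac{|\nabla H|^2}H
      -\frac1{2\eps}\int_MS|\nabla\chi_r|^2H.
\end{align*}
Multiply \eqref{eq:pointwise} by $\chi_r^2$ and integrate over $M$. The
terms containing $|\nabla H|^2$ cancel, and \eqref{eq:cutoffs} and
\eqref{eq:decay} give
\[
 w_r'(t)+\frac\beta tw_r(t)\geq-\frac C{r^2}\,w(t)\geq-\frac C{r^2t}.
\]
Thus, for $0<t_1<t_2$,
\[
 t_2^\beta w_r(t_2)-t_1^\beta w_r(t_1)
 \geq-\frac C{r^2}\int_{t_1}^{t_2}t^{\beta-1}\,dt.
\]
Let $r\to\infty$. Since $w(t_1)$ and $w(t_2)$ are finite, dominated
convergence yields $t_2^\beta w(t_2)\geq t_1^\beta w(t_1)$.
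\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is not compact. For $t\geq1$,
Propositions~\ref{prop:monotonicity} and \ref{prop:decay} give
\[
 0\leq w(1)\leq t^\beta w(t)\leq Ct^{\beta-1}.
\]
Letting $t\to\infty$, we find $w(1)=0$. Since $H>0$ and $S\geq0$, it
follows that $S\equiv0$, and so $\Ric\equiv0$. For a unit vector $X$,
the number $\Ric(X,X)$ is a sum of nonnegative bisectional curvatures,
one of which is the holomorphic sectional curvature of $X$. Hence every
holomorphic sectional curvature is zero. These curvatures determine the
curvature tensor of a K\"ahler metric, so $M$ is flat.
\end{proof}

\begin{remark}\label{rem:hypotheses}
The condition $n\geq2$ gives the lower bound for $G$ in
\eqref{eq:G-bounds} and the strict inequality $\beta<1$. When $n=1$, we
have $G=0$ and $\beta=1$, and the cigar metric shows that the theorem
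fails. Beyond $\Ric\geq0$, the sign of the bisectional curvature is used
in Wu's theorem, in \eqref{eq:harnack}, and in the passage from Ricci
flatness to flatness. Because of the first two uses, our argument does
not recover the more general theorem of Deng and Ji \cite{DengJi}.
\end{remark}

\end{document}
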